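# Pinning and steering of discrete gap solitons in modulated waveguide arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Peierls–Nabarro barrier of a discrete gap soliton in a weakly modulated binary waveguide array oscillates with the soliton power, and we find its asymptotic form. We construct exact solutions that move in this potential over exponentially long distances. Raising the power reverses their direction of motion arbitrarily many times if the modulation is weak enough.

---

Periodic arrays of optical waveguides make it possible to steer a beam by changing its power. An array has no continuous translational symmetry, so a *discrete soliton* [1] feels a periodic *Peierls–Nabarro (PN) potential* [2], which determines where it can rest and whether it can cross the array [3]. For wide solitons in arrays of identical Kerr waveguides, the barrier is known to be exponentially small [4].

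Sukhorukov and Kivshar [5] proposed a *binary array* of thick and thin waveguides and predicted *discrete gap solitons* in it. Their simulations showed that the input intensity decides whether such a soliton is trapped and which way it moves. The solitons were later observed [6], stationary ones were proved to exist throughout the gap [7], and the continuum limit was justified [8]. That limit has no PN potential, and knowledge of pinning has come from numerics and weak-coupling expansions. At one value of the detuning, the soliton centered on a thick waveguide was found to be unstable at all powers [9]. In the work closest to ours, Gorbach and Johansson [10] found numerically that the thick- and thin-centered solitons can *exchange stability* at other parameter values. To our knowledge, these exchanges have not been proved, counted, or located analytically.

In other systems, exponentially small effects can cancel through the interference of two complex singularities. This mechanism has been studied formally and numerically for area-preserving maps [11], traveling waves [12], and saturable lattices [13], and it was proved for a fourth-order differential equation [14]. In this Letter, we prove that it operates in the binary Kerr array. We obtain the barrier, the translational eigenvalue, and the law of soliton motion. The last result needs no stability assumption, although the energy is strongly indefinite near a gap soliton.

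The normalized mode amplitudes in a self-focusing array obey the equation [5]

$$
i\frac{dE_n}{dz}+\lambda_nE_n+E_{n-1}+E_{n+1}+|E_n|^2E_n=0, \tag{1}
$$

with $\lambda_n=0$ at the thick (even) and $\lambda_n=-\rho$ at the thin (odd) waveguides. We put $h=\rho/2$ and parametrize the gap $-\rho<\beta<0$ by $\beta=-h(1+\cos\theta)$, $0<\theta<\pi$. The *lower half of the gap* is $\theta<\pi/2$. The substitution $E_n=(-1)^{\lfloor n/2\rfloor}e^{i\beta z}\psi_n$ gives

$$
i\frac{d\psi}{dz}+H\psi+|\psi|^2\psi=0,\qquad H=D+h(\sigma+\cos\theta), \tag{2}
$$

where $\sigma=(-1)^n$ and $(D\psi)_n=(-1)^n(\psi_{n+1}-\psi_{n-1})$. Since $D\sigma=-\sigma D$, we have $\|H\psi\|\ge h(1-|\cos\theta|)\|\psi\|$ in the $\ell^2$ norm. Stationary solitons are critical points of the action $S=-\langle\psi,H\psi\rangle-\frac12\sum|\psi_n|^4$, which is the Hamiltonian plus $\beta$ times the power $\|\psi\|^2$.

First we recall the *continuum gap soliton* (cf. [15]). With $X=hn$, the envelopes $\sqrt h\,V(X)$ on the even and odd sites satisfy, to leading order,

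$$
2JV'+G(V)=0,\qquad G(V)=(\sigma_3+\cos\theta)V+V^3. \tag{3}
$$

Here $J(a,b)=(b,-a)$, $\sigma_3=\mathrm{diag}(1,-1)$, and powers are taken componentwise. The localized solution $V_0=(A,B)$ is

$$
A=TB,\qquad B=\frac{2\sin(\theta/2)\,\mathrm{sech}\,\kappa X}{\sqrt{1+T^4}},\qquad T=\tan\frac\theta2\,\tanh\kappa X, \tag{4}
$$

with $\kappa=\frac12\sin\theta$. Its nearest singularities, where $T^4=-1$, are the four points $\pm X_0\pm iY_0$, with

$$
X_0=\frac{\mathrm{artanh}(2^{-1/2}\sin\theta)}{\sin\theta},\qquad
Y_0=\frac{\pi/2+\arctan(\sqrt2\cot\theta)}{\sin\theta}. \tag{5}
$$

Let $N=A^2+B^2$. The angle $\vartheta=2\arctan T$ satisfies $\vartheta'=\cos\vartheta-\cos\theta$ and $N\,dX=4\,d\vartheta/(1+\cos^2\vartheta)$. The power $P$, and a positive quantity $m$ that will be the effective mass, are

$$
P=\frac12\int N\,dX=\int_0^\theta\frac{4\,d\vartheta}{1+\cos^2\vartheta},\qquad
m=\frac1{16}\int N^2dX+\frac{X_0\sin\theta}{\sqrt2}. \tag{6}
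$$

Thus $\theta$ increases with the power.

We now state the *main results*. Define

$$
\varepsilon=e^{-2\pi Y_0/\rho},\qquad \Lambda=\sin\frac{2\pi X_0}{\rho},\qquad v_0=\sqrt{\varepsilon/h}. \tag{7}
$$

Let $\theta$ range over a compact interval $I\subset(0,\pi)$. All estimates refer to $\rho\to0$ and are uniform on $I$. For small $\rho$ there is a family of real profiles $\varphi^q$, centered at $q\in\mathbb R$, which differ by $O(h^2)$ in $\ell^2$ from the samples of $\sqrt h\,V_0(h(n-q))$. They have the following properties, with a universal constant $K>0$ given by Eq. (19).

**(i)** *Equation (2) has stationary solitons $u^0$ and $u^1$, centered on a thick and a thin waveguide. They are continuous in $\theta$, exponentially close to $\varphi^0$ and $\varphi^1$, and have power $P+O(h^2)$. The PN barrier is*

$$
S(u^0)-S(u^1)=128K\varepsilon\,[\Lambda+o(1)]. \tag{8}
$$

**(ii)** *The linearization about $u^j$ has translational eigenvalues $\pm\Gamma_j$, where $\Gamma_j^2$ is real and*

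$$
\Gamma_j^2=(-1)^j\,\frac{64\pi^2K}{m}\,v_0^2\,[\Lambda+o(1)]. \tag{9}
$$

**(iii)** *Let $I\subset(0,\pi/2)$. Fix any $s_1>0$ and any real initial data for the pendulum equation*

$$
m\,\frac{d^2q_*}{ds^2}=64\pi K\Lambda\sin\pi q_*. \tag{10}
$$

*Then Eq. (2) has an exact solution such that, for some real $\alpha(z)$ and $q(z)$,*

$$
\|\psi(z)-e^{i\alpha(z)}\varphi^{q(z)}\|\le Cv_0,\qquad q(z)=q_*(v_0z)+o(1) \tag{11}
$$

*for $0\le z\le s_1/v_0$. For a general $I\subset(0,\pi)$, the same holds with a sufficiently small $s_1$ independent of $\rho$.*

These formulas describe *control by the power*. In the lower half of the gap, $X_0$ increases from $1/\sqrt2$ to $\ln(1+\sqrt2)$, a change of $0.174\ldots$, and in the upper half it decreases symmetrically. The values $\Lambda=\pm1$ alternate each time $X_0$ changes by $\rho/2$. The corresponding powers differ by at least a constant times $\rho$, so the $O(h^2)$ error does not affect their order.

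Taking $I$ large enough, we conclude that for small $\rho$ the barrier changes sign at least $0.69/\rho$ times across the gap. The translational instability passes between the two solitons equally often. At every zero of the barrier in $I$, the number $2X_0/\rho$ is within $o(1)$ of an integer.

By (iii), a soliton released at $q=1/2$ moves toward the thin waveguide when $\Lambda=1$ and toward the thick one when $\Lambda=-1$. In the lower half of the gap alone, its direction is reversed at least $0.34/\rho$ times. There, for $|\Lambda|$ bounded away from zero, the escape velocity from a potential minimum is asymptotically $16v_0\sqrt{K|\Lambda|/m}$. Below it the solutions (11) oscillate in one well, and above it they cross any prescribed number of waveguides.

We begin the proof by constructing a *band-limited profile*. Choose a smooth even function $0\le\chi(k)\le1$ that equals $1$ for $|k|\le4\pi/5$ and is supported in $(-\pi,\pi)$. Let $\mu(k)=k\chi(k)/\sin k\ge0$, and denote by $\hat\chi$, $\hat\mu$ the corresponding Fourier multipliers in $x=X/h$. We solve

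$$
2JV'+\hat\mu\,G(V)=0 \tag{12}
$$

in the strip $|\mathrm{Im}\,X|\le Y_0-Mh$, where $M$ is a large constant. We use analytic functions that are real on the real axis and have the parity of $V_0$.

Let $d(X)$ be the smaller of $1$ and the distance to the four singularities, and put $\|\Phi\|_\nu=\sup d^\nu(1+|X|)^2|\Phi|$ over the strip. Near the upper singularities $X_*=\pm X_0+iY_0$, Eq. (4) gives

$$
V_0=\Big(\frac{-\zeta}{X-X_*}\Big)^{1/2}\big[(\zeta,1)+O(X-X_*)\big],\qquad \zeta=T(X_*),\quad \zeta^2=\pm i. \tag{13}
$$

Consider $\mathcal L_+=2J\partial_X+G'(V_0)$. Its homogeneous solutions are $\Psi_1=V_0'$ and a solution $\Psi_2$ with the parity of $V_0$, normalized by $2\Psi_1\cdot J\Psi_2=1$. At infinity they are $O(e^{-\kappa|X|})$ and $O(e^{\kappa|X|})$. The solution of $\mathcal L_+W=\Phi$ in our class is

$$
W=\Psi_2\int_{-\infty}^X\Psi_1\cdot\Phi-\Psi_1\int_0^X\Psi_2\cdot\Phi .
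$$

The first integrand is odd, so its lower limit can also be $+\infty$. Integrating along the real axis and then vertically bounds $W$ away from the singularities.

At $X_*$ the equation has a regular singular point with exponents $\pm3/2$. There we replace $\Psi_2$ by the Frobenius solution of size $O(d^{3/2})$. If $\|\Phi\|_{7/2}\le1$, the two vertical integrals are $O(d^{-4})$ and $O(d^{-1})$. Using the equation to bound $W'$, we obtain

$$
\|W\|_\bullet:=\|W\|_{5/2}+\|W'\|_{7/2}\le C\|\Phi\|_{7/2}, \tag{14}
$$

with $C$ independent of $M$ and $h$.

On each horizontal line, $\hat\mu$ is a convolution with an even, rapidly decaying kernel of unit integral. Also $d(X)\le(1+|x|)\,d(X+hx)$ for real $x$. Hence $\hat\mu$ is uniformly bounded in our norms, and Taylor's formula gives $\|(1-\hat\mu)\Phi\|_\nu\le Ch^j\|\Phi^{(j)}\|_\nu$ for $j=1,2$. The same holds for $\hat\chi$.

With $V=V_0+W$, Eq. (12) becomes

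$$
\mathcal L_+W=(1-\hat\mu)[G(V_0)+G'(V_0)W]-\hat\mu(3V_0W^2+W^3).
$$

Since $d\ge Mh$, the norm $\|\cdot\|_{7/2}$ of the right side is at most

$$
C\big[h^2+M^{-1}\|W\|_\bullet+(Mh)^{-2}\|W\|_\bullet^2+(Mh)^{-4}\|W\|_\bullet^3\big],
$$

and differences obey the corresponding bounds. For large $M$, now fixed, the contraction principle gives a solution with $\|W\|_\bullet\le Ch^2$.

Set $U(x)=\sqrt h\,V(hx)=(a,b)$. Define $\varphi^q_n=a(n-q)$ for even $n$ and $\varphi^q_n=b(n-q)$ for odd $n$, and write $t=\partial_q\varphi^q$. The lattice residual $r=H\varphi^q+(\varphi^q)^3$ consists of the samples of

$$
R=J[U(x+1)-U(x-1)]+G_h=(1-\hat\chi)G_h,
$$

where $G_h=h^{3/2}G(V(hx))$. With $\ell=d(hx)/h$, our bounds give, throughout the strip,

$$
\ell^{1/2}|U|+\ell^{3/2}(|U'|+|G_h|)+\ell^{5/2}|R|\le C(1+h|x|)^{-2}. \tag{15}
$$

A contour shift bounds the Fourier transform of $R$ by $Ce^{-|k|(Y_0/h-M)}$, and this transform vanishes for $|k|\le4\pi/5$. The $H^1$ norm of a function controls the $\ell^2$ norm of its samples. Together with Cauchy's estimates for $V$, this gives, for $|\mathrm{Im}\,q|\le1$ and each $j\ge0$,

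$$
\|\partial_q^jr\|\le C\varepsilon^{4/5},\qquad \|\partial_q^j\varphi\|\le Ch^j,\qquad \|\partial_q^j\varphi\|_{\ell^\infty}\le Ch^{j+1/2}. \tag{16}
$$

For complex $q$, scalar products and $S$ are continued analytically.

Next we calculate the *PN potential* $\mathcal U(q)=S(\varphi^q)$, which has period 2. Poisson summation gives

$$
\mathcal U'=-2\langle r,t\rangle=\sum_jI_je^{i\pi jq},\qquad
I_j=\int[R_aa'+(-1)^jR_bb']\,e^{i\pi jx}dx. \tag{17}
$$

Periodicity implies $I_0=0$, and Eq. (15) implies $|I_j|\le Ce^{-\pi|j|(Y_0/h-M)}$. The same argument applied to $\|\varphi^q\|^2$ shows that $\langle\varphi,t\rangle=O(\varepsilon)$ and $\|\varphi^q\|^2=P+O(h^2)$.

To find $I_1$, move the contour to $\mathrm{Im}\,x=Y_0/h-2M$. By Eq. (15), the part at distance greater than $l$ from both points $X_*/h$ contributes at most $C\varepsilon(l^{-3}+h^3)$. It therefore suffices to find the limit of $U(X_*/h+\tau)$ for bounded $\tau$.

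By Montel's theorem, subsequences converge locally uniformly in $\mathrm{Im}\,\tau<-M$. Equations (12), (13) and the bound on $W$ show that every limit satisfies

$$
2JU_*'+\hat\mu\,U_*^3=0,\qquad U_*=(-\zeta/\tau)^{1/2}(\zeta,1)+O(|\tau|^{-5/2}).
$$

The integral of the remainder against $e^{ik\tau}$ along $\mathrm{Im}\,\tau=-y$ is $O(y^{-3/2}e^{ky})$ for every $y>M$. It thus vanishes for $k<0$ and is $O(k^{3/2})$ as $k\downarrow0$. Consequently, on our contour,

$$
U_*=c_0\int_0^\infty(\zeta f_1,f_2)\,e^{-ik\tau}dk,\qquad c_0^2=-2i\zeta,
$$

where the $f_j$ are continuous for $k>0$ and

$$
kf_1=\mu f_2^{*3},\qquad kf_2=\mu f_1^{*3},\qquad f_j=(2\pi k)^{-1/2}+O(k^{3/2})\quad(k\downarrow0). \tag{18}
$$

Here $f^{*3}=f*f*f$, with convolutions taken on $(0,k)$. Reducing the problem near a singularity to such an equation, and exploiting positivity, are standard in exponential asymptotics [16].

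Problem (18) has only one solution. Indeed, the convolution of any two functions with this behavior at zero is $\frac12+O(k^2)$. Let $\Delta$ be the supremum of $k^{-3/2}\max_j|f_j-\tilde f_j|$ on $(0,k_1]$ for two solutions. Equation (18) gives $\Delta\le[\frac32\cdot\frac25+O(k_1^2)]\Delta$, so $\Delta=0$ for small $k_1$. Gronwall's inequality extends the equality to all $k$.

By symmetry and uniqueness, $f_1=f_2=f$ is real and independent of $\theta$ and of the subsequence. It has no first zero in $(0,4\pi/5]$, since $\mu f^{*3}$ would be positive there. If $f\ge0$ up to some $k\le\pi$, then $f^{*3}(k)>0$, and Eq. (18) keeps $f$ nonnegative slightly further. Hence

$$
K=\int_0^\pi[1-\chi(k)]\,f^{*3}(k)\,(\pi-k)f(\pi-k)\,dk>0. \tag{19}
$$

In the limit, $R_aa'=\zeta^4R_bb'=-R_bb'$. Fourier inversion shows that each singularity contributes $e^{i\pi X_*/h}$ times $4\pi ic_0^4K=-16\pi i\zeta^2K=\pm16\pi K$. The two contributions add to $I_1=32\pi iK\varepsilon[\Lambda+o(1)]$. Since $I_{-1}=\overline{I_1}$,

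$$
\mathcal U'(q)=-64\pi K\varepsilon\Lambda\sin\pi q+o(\varepsilon),\qquad |\mathrm{Im}\,q|\le1. \tag{20}
$$

To pass to exact solutions, we need *uniform bounds for the linearized operators* $L_-=H+\varphi^2$ and $L_+=H+3\varphi^2$ at real $q$. They satisfy $L_-\varphi=r$, $L_+t=\partial_qr$, $\|L_\pm\varphi\|\le Ch$, and $\|L_\pm t\|\le Ch^2$.

Their continuum counterparts are $\mathcal L_-=\mathcal L_+-2\,\mathrm{diag}(A^2,B^2)$ and $\mathcal L_+$. Because Wronskians are constant, the kernels of these operators are spanned by $V_0$ and $V_0'$, respectively. Substitution gives

$$
\mathcal L_+\partial_\theta V_0=V_0\sin\theta,\qquad \mathcal L_-\Xi=V_0',\qquad
4\Xi=V_0\int_0^X\Big(\cos\theta+\frac N2\Big)dX-JV_0 .
$$

Using $A'B-AB'=N\vartheta'/2$ and integrating by parts, we find

$$
\int V_0\cdot\partial_\theta V_0=\frac{dP}{d\theta}>0,\qquad
\int V_0'\cdot\Xi=-\frac1{16}\int N(N+2\cos\vartheta)=-m. \tag{21}
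$$

These facts transfer to the lattice by compactness. Suppose $\|w\|\le C$ and $\|Dw\|\le Ch$. Interpolate $w_n/\sqrt h$ linearly in $X=h(n-q)$, separately on the even and odd sites. The resulting pair is bounded in $H^1$, so along a subsequence it converges weakly and locally uniformly to some $W$. In this limit $L_\pm/h$ becomes $\mathcal L_\pm$, and products with $\varphi$ and $t/h$ become half the integrals against $V_0$ and $-V_0'$. If $W=0$, the decay of $\varphi$ implies $\|\varphi^2w\|=o(h)$.

Let $Q$ be the orthogonal projection onto $\{\varphi,t\}^\perp$. Then, for some $c>0$,

$$
\begin{aligned}
\|L_+w\|&\ge ch\|w\|&&(w\perp t),\\
\|L_-w\|&\ge ch\|w\|&&(w\perp\varphi),\\
\|QL_\pm w\|&\ge ch\|w\|&&(w=Qw).
\end{aligned} \tag{22}
$$

To prove this, take unit vectors for which a left side is $o(h)$. In the first two cases, $W$ lies in the kernel and is orthogonal to it. In the third, $W\perp V_0,V_0'$ and $\mathcal L_\pm W$ is a combination of $V_0$ and $V_0'$. Pairing with $V_0',\partial_\theta V_0$, or with $V_0,\Xi$, shows by Eq. (21) that this combination vanishes. In every case $W=0$ and $\|Hw\|=o(h)$, which contradicts the gap of $H$.

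The same limit shows that, for bounded $w$ and a bounded number $v$,

$$
L_-w=-vt+o(h)\quad\Longrightarrow\quad\langle t,w\rangle=\tfrac12hmv+o(h). \tag{23}
$$

We can now construct the *stationary solitons*. For $q=j\in\{0,1\}$, the reflection $\psi_n\mapsto-(-1)^n\psi_{2j-n}$ is a symmetry of Eq. (2), under which $\varphi^j$ is even and $t$ is odd. By Eq. (22), $L_+^{-1}=O(1/h)$ on even sequences. A contraction gives a solution $u^j=\varphi^j+w$ with $\|w\|\le C\varepsilon^{4/5}/h$ and $L_+w=-r+O(\varepsilon^{3/2})$.

This is the only real even solution within distance $c\sqrt h$ of the sampled continuum soliton, so it is continuous in $\theta$ and independent of $\chi$. Moreover, $S(u^j)=\mathcal U(j)+O(\varepsilon^{3/2})$. Integrating Eq. (20) proves (i), and also shows that $K$ does not depend on $\chi$.

For the *translational mode*, let $\tilde L_\pm$ be the operators at $u^j$. The identity $\partial_q^2r=L_+\partial_qt+6\varphi t^2$ gives $6\langle\varphi t^2,w\rangle=\langle\partial_qt,r\rangle+O(\varepsilon^{3/2})$. Therefore

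$$
\langle t,\tilde L_+t\rangle=-\tfrac12\mathcal U''(j)+O(\varepsilon^{3/2}),\qquad \|\tilde L_+t\|=O(\varepsilon^{4/5}).
$$

On odd sequences $\tilde L_-$ is invertible, and perturbations proportional to $e^{\Gamma z}$ correspond to null vectors of $\tilde L_++\Gamma^2\tilde L_-^{-1}$. For real $\Gamma^2=O(v_0^2)$, we eliminate the component orthogonal to $t$ by Eq. (22). The remaining equation is real and continuous in $\Gamma^2$, and reads

$$
-\tfrac12\mathcal U''(j)+\Gamma^2\langle t,\tilde L_-^{-1}t\rangle=O(\varepsilon^{3/2}).
$$

By Eq. (23), $\langle t,\tilde L_-^{-1}t\rangle=-\frac12h[m+o(1)]$. The intermediate value theorem and Eq. (20) prove (ii).

We turn to the *soliton motion*. Let $\varphi_\circ$, $t_\circ$, and $Q$ refer to the initial position $q_*(0)$. Write $\psi=e^{i\alpha}(\varphi^q+w_1+iw_2)$, with $w_1\perp t_\circ$ and $w_2\perp\varphi_\circ$. With dots denoting $d/dz$, Eq. (2) becomes

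$$
\begin{aligned}
\dot w_1&=-L_-w_2-\dot q\,t+\dot\alpha w_2-\mathcal N_2,\\
\dot w_2&=L_+w_1-\dot\alpha(\varphi+w_1)+r+\mathcal N_1,
\end{aligned} \tag{24}
$$

where $\mathcal N_{1,2}$ are the terms quadratic and cubic in $w$.

Consider complex $q$ and $w$ with $|q-q_*(0)|\le C$, $|\mathrm{Im}\,q|\le1$, and $\|w\|\le Cv_0$. Here $\mathcal N_{1,2}=O(\sqrt h\,v_0^2)$, and $L_\pm$ differ from their initial values by $O(h^2)$. The two orthogonality conditions determine $\dot q=O(v_0)$ and $\dot\alpha=O(hv_0)$ as analytic functions of $q$ and $w$. Equations (16) and (24), with $\langle\varphi,t\rangle=O(\varepsilon)$ and $hv_0^2=\varepsilon$, give

$$
\frac{d}{dz}\langle t,w_2\rangle=-\tfrac12\mathcal U'(q)+o(\varepsilon),\qquad
\frac{d}{dz}\langle\varphi,w_1\rangle=o(v_0^2).
$$

Introduce $s=v_0z$, $\delta=v_0/h$, and the coordinates

$$
y=(q,p,\Pi),\qquad p=\frac{\langle t,w_2\rangle}{hv_0},\qquad \Pi=\frac{\langle\varphi,w_1\rangle}{v_0},\qquad \tilde Z=\frac{(Qw_1,Qw_2)}{v_0}.
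$$

They determine $w/v_0$ with uniform bounds. Projecting Eq. (24) gives $\delta\,d\tilde Z/ds=\mathcal A\tilde Z+\mathcal B(p,\Pi)+o(1)$. Here $\mathcal B$ is a uniformly bounded linear map, and

$$
\mathcal A=\frac1h\begin{pmatrix}0&-QL_-Q\\ QL_+Q&0\end{pmatrix}
$$

is evaluated at the initial position and acts on pairs in the range of $Q$. The symmetric part of $\mathcal A$ is uniformly bounded, and so is $\mathcal A^{-1}$ by Eq. (22). With $Z=\tilde Z+\mathcal A^{-1}\mathcal B(p,\Pi)$, we obtain the exact system

$$
\frac{dy}{ds}=\mathbf f(y,Z),\qquad \delta\frac{dZ}{ds}=\mathcal AZ+\mathbf g(y,Z). \tag{25}
$$

Both functions are analytic on the domain above, with $\mathbf f=O(1)$ and $\mathbf g=o(1)$. At $Z=0$ we have $QL_-w_2=o(hv_0)$. The equation for $\dot q$ and the identity $L_-\varphi=r$ then give $L_-w_2=-\dot q\,t+o(hv_0)$. Equations (20) and (23) yield

$$
\mathbf f(y,0)=\big(2p/m,\;32\pi K\Lambda\sin\pi q,\;0\big)+o(1),
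$$

whose leading part is the pendulum (10).

We first solve Eq. (25) *with exponential accuracy*, by an iteration of Neishtadt's type [17]. Let $y_*$ be the pendulum solution with $\Pi=0$. It is analytic and bounded, with $|\mathrm{Im}\,q_*|\le\frac12$, in a complex $s_0$-neighborhood of $[0,s_1]$, where $s_0$ is independent of $\rho$. Starting from $Z_0=0$, define

$$
\frac{dy_j}{ds}=\mathbf f(y_j,Z_j),\quad y_j(0)=y_*(0),\qquad
Z_{j+1}=\mathcal A^{-1}\Big[\delta\frac{dZ_j}{ds}-\mathbf g(y_j,Z_j)\Big].
$$

At each step, shrink the neighborhood by $C_1\delta$, where $C_1\ge4\|\mathcal A^{-1}\|$ is a constant.

As long as $Z_j=o(1)$, Gronwall's inequality gives $y_j=y_*+o(1)$ and $\sup|y_j-y_{j-1}|\le C\sup\|Z_j-Z_{j-1}\|$. By Cauchy's estimates, $\delta\,d/ds$ has norm at most $1/C_1$ between successive neighborhoods, and $\mathbf g$ has Lipschitz constant $o(1)$. Thus successive differences of the $Z_j$ decrease at least by half. Since $Z_1=o(1)$, the induction closes.

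After $j=\lfloor s_0/(2C_1\delta)\rfloor$ steps, we have a real approximate solution on $[0,s_1]$. Its defect $\mathcal A(Z_{j+1}-Z_j)$ is $O(2^{-j}/h)$, hence at most $e^{-c_1/\delta}$ with $c_1=s_0/(4C_1)$.

To *remove the defect*, suppose that for some $0<\eta<c_1/s_1$,

$$
\|(\mathcal A-\lambda)^{-1}\|\le C\qquad\text{for all }\mathrm{Re}\,\lambda=\eta. \tag{26}
$$

Use the variable $\xi=s/\delta$, and extend any forcing by zero outside $[0,s_1/\delta]$. The Fourier transform gives a uniformly bounded inverse of $d/d\xi-\mathcal A$ on $e^{\eta\xi}L^2(\mathbb R)$. By the energy identity and the bound on the symmetric part of $\mathcal A$, this inverse also maps boundedly into $e^{\eta\xi}L^\infty$. For the $y$ equation, the operator $\delta\int_0^\xi$ has norm $O(\delta)$ between the same spaces.

Consider corrections to $(y_j,Z_j)$ in a ball of radius $Ce^{-c_1/\delta}$ in $e^{\eta\xi}(L^2\cap L^\infty)$. On our interval they are at most $Ce^{(\eta s_1-c_1)/\delta}=o(1)$. The equations for the corrections therefore define a contraction of this ball, with constant $o(1)$. Its real fixed point gives an exact solution satisfying Eq. (11).

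If $\eta$ is a constant larger than the bound on the symmetric part of $\mathcal A$, Eq. (26) is immediate. Since $c_1$ can be taken independent of $s_1\le1$, this proves (iii) for small $s_1$.

It remains to prove the *resolvent bound* (26) with arbitrarily small $\eta$ in the lower half of the gap. It suffices to treat sequences $\rho\to0$ along which $\theta$ converges, since a failure of uniformity in (iii) would produce such a sequence. The continuum counterpart of $\mathcal A$ is a bounded, relatively compact perturbation of a skew-adjoint operator. By the analytic Fredholm theorem, it has at most countably many eigenvalues with positive real part. Choose $\eta$ different from all these real parts.

The operator $\mathcal A-\lambda$ is Fredholm of index zero. If Eq. (26) fails, there are thus unit vectors $Z=(w_1,w_2)$ with $(\mathcal A-\lambda)Z\to0$ and $\mathrm{Re}\,\lambda=\eta$. If $\lambda$ stays bounded, the continuum limit of $Z$ vanishes by the choice of $\eta$. The terms containing $\varphi^2/h$ then tend to zero. The rest of $\mathcal A$ is skew-adjoint, which contradicts $\eta>0$.

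Suppose instead that $|\lambda|\to\infty$. Pairing the equation with $Qe$ shows that $\langle e,w_i\rangle\to0$ whenever $\|e\|+\|De\|/h\le C$. This applies to $e=L_\pm\varphi/h$ and $e=L_\pm t/h^2$, so the projections $Q$ can be dropped. Put $\Omega=-i\lambda$ and $\Psi=(w_1+iw_2,\ \sigma(w_1-iw_2))$. Then

$$
(D/h-\Omega+\sigma_3\mathcal G)\Psi=\sigma\Phi+o(1),\qquad
\mathcal G=\begin{pmatrix}\cos\theta+N&\frac12(A^2-B^2)\\ \frac12(A^2-B^2)&\cos\theta+N\end{pmatrix}, \tag{27}
$$

where $\Phi$ is a smooth bounded matrix function of $X$ times $\Psi$. In the lower half of the gap, $\mathcal G\ge\cos\theta>0$.

Call a bounded sequence of vectors *concentrated* if it remains bounded after applying $D/h-\mathrm{Re}\,\Omega$. Multiplication by bounded Lipschitz functions of $X$ preserves this property, and both $\Psi$ and $\Phi$ have it. Since $D\sigma=-\sigma D$, any two concentrated sequences satisfy $\langle\Phi_1,\sigma\Phi_2\rangle=O(1/|\mathrm{Re}\,\Omega|)\to0$, where the product is now Hermitian.

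The velocity operator $(\hat v\psi)_n=i(-1)^n(\psi_{n+1}+\psi_{n-1})$ is self-adjoint, commutes with $D$, anticommutes with $\sigma$, and obeys $\hat v^2=4-D^2$. For any $\mathcal Y(X)$ with two bounded derivatives,

$$
[\hat v,\mathcal Y]=O(h),\qquad i[D/h,\mathcal Y]=\mathcal Y'\hat v+O(h).
$$

Along a subsequence, $\hat v^2\Psi=v^2\Psi+o(1)$ for a real number $v$. If $v=0$, then $\hat v\Psi\to0$. Otherwise, choose the sign of $v$ so that $(v+\hat v)\Psi$ does not tend to zero, and replace $\Psi$ by this vector. In both cases, Eq. (27) holds with concentrated $\Psi$ and $\Phi$, and $\hat v\Psi=v\Psi+o(1)$.

Now take $\mathcal Y=\mathcal G\exp(C_2v\tanh\kappa X)$. Because $\mathcal G'=O(e^{-2\kappa|X|})$, a large constant $C_2$ ensures $v\mathcal Y'\ge0$. The matrix $\mathcal Y\sigma_3\mathcal G$ is real and symmetric. Pairing Eq. (27) with $\mathcal Y\Psi$ and taking the imaginary part therefore gives

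$$
\big\langle\Psi,(\eta\mathcal Y+\tfrac12v\mathcal Y')\Psi\big\rangle\to0 .
$$

The matrix here is uniformly positive, so $\Psi\to0$, a contradiction. This proves Eq. (26) and completes the proof of (iii).

These results have a definite *range of validity*. They hold for sufficiently small $\rho$, with no explicit threshold, and we make no claim for the value $\rho=1.5$ used in Refs. [5,9]. The exchange of stability concerns the translational mode and does not exclude oscillatory instabilities. The inputs in (iii) are specially prepared, and they are followed over a finite, though exponentially long, distance. The reversals described here are caused by the lattice force, and we do not identify them with the reversal seen for a tilted Gaussian input in Ref. [5].

In conclusion, we have derived the PN potential of discrete gap solitons in weakly modulated binary arrays and constructed exact solutions that obey Newton's law in it. The potential changes sign at least $0.69/\rho$ times across the gap. The soliton power thus selects the pinning waveguide, the escape velocity, and the direction of motion.

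## References

1. D. N. Christodoulides and R. I. Joseph, "Discrete self-focusing in nonlinear arrays of coupled waveguides," Opt. Lett. **13**, 794 (1988).
2. Yu. S. Kivshar and D. K. Campbell, "Peierls-Nabarro potential barrier for highly localized nonlinear modes," Phys. Rev. E **48**, 3077 (1993).
3. R. Morandotti, U. Peschel, J. S. Aitchison, H. S. Eisenberg, and Y. Silberberg, "Dynamics of discrete solitons in optical waveguide arrays," Phys. Rev. Lett. **83**, 2726 (1999).
4. M. Jenkinson and M. I. Weinstein, "On-site and off-site bound states of the discrete nonlinear Schrödinger equation and the Peierls-Nabarro barrier," arXiv:1405.3892.
5. A. A. Sukhorukov and Yu. S. Kivshar, "Discrete gap solitons in modulated waveguide arrays," Opt. Lett. **27**, 2112 (2002).
6. R. Morandotti *et al.*, "Observation of discrete gap solitons in binary waveguide arrays," Opt. Lett. **29**, 2890 (2004).
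7. A. Pankov, "Gap solitons in periodic discrete nonlinear Schrödinger equations," Nonlinearity **19**, 27 (2006).
8. W. Borrelli, "On the continuum limit for a model of binary waveguide arrays," arXiv:2105.00252.
9. A. A. Sukhorukov and Yu. S. Kivshar, "Generation and stability of discrete gap solitons," Opt. Lett. **28**, 2345 (2003).
10. A. V. Gorbach and M. Johansson, "Gap and out-gap breathers in a binary modulated discrete nonlinear Schrödinger model," Eur. Phys. J. D **29**, 77 (2004).
11. V. Gelfreich and C. Simó, "High-precision computations of divergent asymptotic series and homoclinic phenomena," Discrete Contin. Dyn. Syst. B **10**, 511 (2008).
12. G. L. Alfimov, E. V. Medvedeva, and D. E. Pelinovsky, "Wave systems with an infinite number of localized traveling waves," Phys. Rev. Lett. **112**, 054103 (2014).
13. G. L. Alfimov, A. S. Korobeinikov, C. J. Lustri, and D. E. Pelinovsky, "Standing lattice solitons in the discrete NLS equation with saturation," Nonlinearity **32**, 3445 (2019).
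14. I. Baldomá, M. Guardia, and D. E. Pelinovsky, "On a countable sequence of homoclinic orbits arising near a saddle-center point," Commun. Math. Phys. **406**, 215 (2025).
15. Yu. S. Kivshar and N. Flytzanis, "Gap solitons in diatomic lattices," Phys. Rev. A **46**, 7972 (1992).
16. Y. Pomeau, A. Ramani, and B. Grammaticos, "Structural stability of the Korteweg-de Vries solitons under a singular perturbation," Physica D **31**, 127 (1988); V. Gelfreich and D. Sauzin, "Borel summation and splitting of separatrices for the Hénon map," Ann. Inst. Fourier **51**, 513 (2001).
17. A. I. Neishtadt, "The separation of motions in systems with rapidly rotating phase," J. Appl. Math. Mech. **48**, 133 (1984). For the slow-manifold description of lattice breathers, see R. S. MacKay and J.-A. Sepulchre, "Effective Hamiltonian for travelling discrete breathers," J. Phys. A **35**, 3985 (2002).
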